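\documentclass{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\FV}{\mathrm{FV}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\A}{\Rightarrow}
\newcommand{\test}{\rightsquigarrow}
\newcommand{\horco}{>_{\mathrm{horco}}}
\newcommand{\whorco}{>_{\mathrm{whorco}}}
\newcommand{\horpo}{>_{\mathrm{horpo}}}
\newcommand{\horpoeq}{\ge_{\mathrm{horpo}}}
\newcommand{\rpo}{>_{\mathrm{rpo}}}
\newcommand{\stat}{_{\mathrm{stat}_f}}
\newcommand{\mul}{_{\mathrm{mul}}}
\newcommand{\lex}{_{\mathrm{lex}}}

\begin{document}

\title{Computability Closure\\ Without Reducibility Candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Fr\'ed\'eric Blanqui showed that the computability closure yields a
reduction ordering that terminates together with $\beta$-reduction,
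contains the higher-order recursive path ordering, and coincides with
the recursive path ordering in the first-order case. We give a simpler
proof. We call a term computable if it cannot be forever reduced,
applied to computable arguments and decomposed. Computability is then
the termination of a single relation, and well-foundedness follows from
one lemma on head reductions and a minimal counterexample, without
reducibility candidates or neutral terms. The same proof handles
higher-order data types, where this relation replaces the size
ordering.
\end{abstract}

\section{Introduction}

The computability method of William Tait \cite{tait67} and Jean-Yves
Girard \cite{girard88} was applied to higher-order rewrite rules by
Jean-Pierre Jouannaud and Mitsuhiro Okada \cite{jo97}. Two termination
criteria came out of this work. The first asks that the right-hand side
of every rule lie in the {\em computability closure} of its left-hand
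side \cite{bjo02}. The second is the higher-order recursive path
ordering (HORPO) of Jean-Pierre Jouannaud and Albert Rubio \cite{jr99},
which extends Nachum Dershowitz's recursive path ordering (RPO)
\cite{dershowitz82}.

Fr\'ed\'eric Blanqui related the two criteria
\cite{blanqui06,blanqui07}. By letting the closure compare the
arguments of its own recursive calls, he obtained the {\em higher-order
recursive computability ordering} (HORCO). The main theorem of
\cite{blanqui07} states that HORCO is a rewrite relation whose union
with $\beta$-reduction is well-founded, that its transitive closure
contains HORPO, and that its first-order version is RPO.

The difficult part is well-foundedness. The proofs that we know of this
result and of its successors
\cite{blanqui06,blanqui07,blanqui16,bjr15} start from reducibility
candidates, which are sets of terms satisfying axioms about reduction
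and neutral terms. They check these axioms for the interpretation of
every type, treat $\beta$-redexes and function calls by further
inductions on reducts, and only then turn to the closure. For
higher-order data types, they also stratify the candidates by ordinals
to obtain a size ordering.

In this paper, we remove this preparatory layer. We add to reduction two
kinds of steps, applying a term to a computable argument and extracting
an accessible argument, and we {\em define} the computable terms as
those from which the resulting relation terminates. The predicate is
the usual one, but it now implies strong normalization, and is preserved
by reduction, application and decomposition, by definition. Variables,
abstractions and symbols are all handled by one observation (Lemma
\ref{lem-head}). One induction on the closure, carried out at a minimal
counterexample, then gives a termination criterion (Theorem
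\ref{thm-cc}). Theorems \ref{thm-wf}, \ref{thm-horpo} and \ref{thm-rpo}
are the three parts of Blanqui's theorem. Section \ref{sec-data}, on
which they do not depend, treats higher-order data types.

The closest earlier idea is due to Carsten Fuhs and Cynthia Kop
\cite{fk19}. They avoid a size ordering by using a relation on base-type
terms that extracts an accessible argument and applies it to computable
terms. They still obtain computability from a fixpoint on reducibility
candidates, whereas we take termination as the definition, at all
types. Looking at the first head step of an infinite reduction is a
classical device. The choice of a minimal call with computable arguments
comes from static dependency pairs \cite{kusakari09}, and is the
contrapositive of the induction used in \cite{buchholz95,jr99}. Applying
the criterion directly to a fixpoint is done in \cite{blanqui06}, and
our comparisons with HORPO and RPO follow \cite{blanqui06,blanqui07}.

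Three side conditions are missing in \cite{blanqui07}. They concern the
number of arguments compared in a call, the relation used to compare
them, and mutually dependent data types. We state each one where it is
needed, with a counterexample showing that it cannot be dropped.

\section{Terms and types}

We use the simply-typed $\lambda$-terms of \cite{blanqui07}, built from
typed variables and a set $\cF$ of typed, curried function symbols, and
taken modulo $\alpha$-conversion. Substitutions preserve types and avoid
capture, and $t_x^u$ is $t$ with $u$ substituted for $x$. Every term is
of the form $h\,t_1\ldots t_n$, where $h$ is a variable, a symbol or an
abstraction. Its {\em prefixes} are the terms $h\,t_1\ldots t_k$ with
$0\le k\le n$.

A {\em rule} is a pair $(l,r)$ of terms of the same type with
$l=f\vec l$ and $\FV(r)\subseteq\FV(l)$. Given a set $R$ of rules, $\to$
is the union of $\beta$-reduction and of the closure of $R$ by context
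and substitution. A step from $h\vec t$ is a {\em head} step if it
contracts a prefix. Otherwise it is an {\em inner} step, and takes place
in some $t_i$ or in the body of $h$.

We fix a quasi-ordering $\ge_\cF$ on $\cF$, with well-founded strict
part $>_\cF$ and equivalence $\simeq_\cF$. Each symbol
$f:T_1\A\ldots\A T_n\A B$, where $B$ is a base type, has an {\em arity}
$\alpha_f\le n$, which may be chosen freely. It also has a {\em status}
$\mathrm{stat}_f$, shared by equivalent symbols, which extends any
relation $>$ to lists in one of the following ways:
\begin{itemize}
\item[--] $\vec a>\mul\vec b$ if, up to order, $\vec b$ results from
  $\vec a$ by deleting at least one entry and inserting entries, each of
  which is smaller than a deleted one;
\item[--] $\vec a>\lex\vec b$ if, for some $i$, $a_i>b_i$ and $a_j=b_j$
  for all $j<i$, the lists being read either both from the left or both
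  from the right.
\end{itemize}
As for RPO, arities must be bounded on each class with lexicographic
status. Both extensions contain the replacement of one entry by a
smaller one, and both preserve well-foundedness (on lists of bounded
length for the second) \cite{dm79,dj90}.

\section{Computability}
\label{sec-comp}

We fix a set $R$ of rules. For a symbol $g$, let $\Acc(g)$ be the set of
indices of its arguments of base type, which are called {\em accessible}.

\begin{definition}[Computability]
\label{def-comp}
The relation $\test$ consists of three kinds of steps:
\begin{itemize}
\item[--] {\em reduction:} $t\test t'$ if $t\to t'$;
\item[--] {\em feeding:} $t\test tu$ if $u$ is computable and $tu$ is
  well typed;
\item[--] {\em projection:} $g\vec t\test t_i$ if $g\vec t$ is of base
  type and $i\in\Acc(g)$.
\end{itemize}
A term is {\em computable} if no infinite $\test$-sequence starts from
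it.
\end{definition}

This is a definition by recursion on types: a sequence starting at type
$T_1\A\ldots\A T_n\A B$ is fed only arguments of the types $T_i$, and it
stays in base types once it has reached $B$. Clearly, computable terms
are strongly normalizing, and
\begin{equation}
\mbox{if $t$ is computable and $t\test^*t'$, then $t'$ is computable.}
\tag{$*$}
\end{equation}

Although we do not use this fact, the predicate is that of
\cite[Section 3]{blanqui07}. At a base type, it amounts to strong
normalization, since projections only select subterms. At an arrow type,
it says that $t$ is strongly normalizing and that $tu$ is computable for
all computable $u$, since a feeding can be moved before the reductions
that precede it.

\begin{definition}[Bad call]
A {\em call} is a term $f\vec v$ of base type with $\vec v$ computable.
It is {\em bad} if one of its prefixes is $l\theta$, where $(l,r)\in R$
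and $r\theta$ is not computable.
\end{definition}

\begin{lemma}
\label{lem-head}
\begin{enumerate}
\item[(C1)] Variables are computable.
\item[(C2)] If $t_x^u$ is computable for all computable $u$, then
  $\lambda xt$ is computable.
\item[(C3)] If $\vec t$ are computable and $f\vec t$ is not, then there
  is a bad call $f\vec v$ such that $t_i\to^*v_i$ for all
  $i\le|\vec t|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be a variable, a symbol, or an abstraction with a strongly
normalizing body. Consider an infinite $\test$-sequence from $h\vec t$,
where $\vec t$ are computable. As long as it only makes feedings and
inner steps, it goes through terms $h'v_1\ldots v_n$, where $\vec v$ are
computable, $t_i\to^*v_i$, and $h'$ is $h$ up to reductions in its body.
This cannot last forever: the type bounds the number of feedings, and
the body and the arguments are strongly normalizing. So some step
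$h'\vec v\test s$ is of another kind, and $s$ is not computable. This
step is not a projection, because $\vec v$ are computable. Hence it is a
head step.
\begin{enumerate}
\item[(C1)] If $h$ is a variable, there is no head step.
\item[(C2)] By (C1), $t=t_x^x$ is computable, so we may take
  $h=\lambda xt$. Then $s={t'}_x^{v_1}v_2\ldots v_n$ with $t\to^*t'$.
  Thus $t_x^{v_1}\test^*s$, which contradicts $(*)$.
\item[(C3)] If $h=f$, then $fv_1\ldots v_k=l\theta$ and
  $s=r\theta\,v_{k+1}\ldots v_n$ for some $(l,r)\in R$. Since
  $r\theta\test^*s$, the term $r\theta$ is not computable. We complete
  $\vec v$ with variables to reach a base type.\qed
\end{enumerate}
\end{proof}

\section{Computability closure}
\label{sec-cc}

Let $(>^l)_l$ be a family of relations on terms. Figure \ref{fig-cc}
defines the computability closure $\CC(l)$ of a term $l=f\vec l$. These
are the rules of \cite{blanqui07}, including the rule (red) that is
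added there for the comparison with HORPO.

\begin{figure}[ht]
\centering
\caption{Computability closure of $l=f\vec l$\label{fig-cc}}
\medskip
\fbox{\begin{minipage}{11.4cm}
\centering\medskip
(arg)~ $l_i\in\CC(l)$\qquad
(var)~ $\dfrac{x\notin\FV(l)}{x\in\CC(l)}$\qquad
(prec)~ $\dfrac{f>_\cF g}{g\in\CC(l)}$\\[3mm]
(app)~ $\dfrac{u\in\CC(l)\quad v\in\CC(l)}{uv\in\CC(l)}$\qquad
(lam)~ $\dfrac{u\in\CC(l)\quad x\notin\FV(l)}{\lambda xu\in\CC(l)}$\\[3mm]
(decomp)~ $\dfrac{g\vec u\in\CC(l)\quad i\in\Acc(g)}{u_i\in\CC(l)}$\qquad
(red)~ $\dfrac{u\in\CC(l)\quad u\to v}{v\in\CC(l)}$\\[3mm]
(call)~ $\dfrac{f\simeq_\cF g\quad \vec u\in\CC(l)\quad
[\vec l]_f~(>^l)\stat~[\vec u]_g}{g\vec u\in\CC(l)}$
\medskip
\end{minipage}}
\end{figure}

In (call), $[\vec a]_f$ is the list $\vec a$ brought to length
$\alpha_f$, by cutting it or by padding it with variables of the
appropriate types. Padding variables are pairwise distinct and are free
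neither in $l$ nor in $\vec u$. Lists that already have the right length
are thus compared as in \cite{blanqui07}. Some convention on lengths is
necessary: otherwise, since $(x)>\mul()$, the closure of $fx$ would
contain $f$, and hence $fx$. HORPO has fixed arities \cite{jr99}, and a
related use of fresh variables for partial applications appears in
\cite{hirokawa26}.

We say that $\theta$ is {\em computable outside $l$} if $x\theta$ is
computable for all $x\notin\FV(l)$.

\begin{definition}[Compatibility]
The family $(>^l)_l$ is {\em compatible} if there is a relation $\succ$,
containing $\to$ and well-founded on computable terms, such that
$a\theta\succ b\theta$ whenever $a>^lb$, the terms $a\theta$ and
$b\theta$ are computable, and $\theta$ is computable outside $l$.
\end{definition}

Any subrelation of $\to$ is compatible: take ${\succ}={\to}$. So is the
relation $\rhd$ of a term to its proper subterms having no variable
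bound above them. Here we take ${\succ}={\to}\cup{\rhd}$, which is
well-founded on strongly normalizing terms because
${\rhd\!\to}\subseteq{\to\!\rhd}$.

The condition ${\to}\subseteq{\succ}$ is absent from \cite{blanqui07}.
Without it, the precedence $f>_\cF b>_\cF a$ and the relation
$\{(a,b)\}$ would allow both rules $b\to a$ and $fa\to fb$. It is
automatically satisfied for HORCO.

Assume now that the family is compatible. On pairs made of a symbol $f$
and a list of $\alpha_f$ computable terms, let $\sqsupset$ be the
transitive closure of the relation from $(f,\vec a)$ to $(g,\vec b)$
that holds if $f>_\cF g$, or if $f\simeq_\cF g$ and
$\vec a\succ\stat\vec b$. It is well-founded. A call $g\vec w$ is {\em
below} a call $f\vec v$ if $(f,[\vec v]_f)\sqsupset(g,[\vec w]_g)$.

\begin{lemma}
\label{lem-cc}
Let $f\vec v$ be a call with no bad call below it, let $l=f\vec l$, and
let $u\in\CC(l)$. Then $u\theta$ is computable for every $\theta$ that
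is computable outside $l$ and makes $l\theta$ a prefix of $f\vec v$.
\end{lemma}

\begin{proof}
We use induction on the derivation of $u\in\CC(l)$.
\begin{itemize}
\item[--] (arg), (var). This is the assumption on $\vec v$ and $\theta$.
\item[--] (app), (red), (decomp). The instance of the conclusion is
  reached from that of the first premise by $\test$-steps: a feeding, a
  reduction, or a projection after feeding any missing arguments with
  variables. We conclude by $(*)$.
\item[--] (lam). We apply (C2), using the induction hypothesis with
  $\theta$ changed to send $x$ to an arbitrary computable term.
\item[--] (prec), (call). The conclusion is $g\vec u$, with $\vec u$
  empty for (prec), and $\vec u\theta$ are computable. If
  $g\vec u\theta$ is not, then (C3) gives a bad call $g\vec w$ with
  $u_i\theta\to^*w_i$. It suffices to show that $g\vec w$ is below
  $f\vec v$, which is clear for (prec). For (call), let $\theta$ send
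  the padding variables to the corresponding entries of $\vec v$ and
  $\vec w$. By compatibility,
  $[\vec v]_f=[\vec l]_f\theta\succ\stat[\vec u]_g\theta$. Moreover,
  $[\vec u]_g\theta$ reduces entry by entry to $[\vec w]_g$, and
  ${\to}\subseteq{\succ}$.\qed
\end{itemize}
\end{proof}

\begin{theorem}
\label{thm-cc}
If the family $(>^l)_l$ is compatible and $r\in\CC(l)$ for all
$(l,r)\in R$, then $\to$ is well-founded.
\end{theorem}

\begin{proof}
Suppose that there is a bad call, and choose one with no bad call below
it. It has a prefix $l\theta$ with $(l,r)\in R$ and $r\theta$ not
computable. Since $\FV(r)\subseteq\FV(l)$, we may take $\theta$ to be
the identity outside $\FV(l)$. This contradicts Lemma \ref{lem-cc}.

So there is no bad call and, by (C3), every symbol is computable. The
cases (var), (app) and (lam) above, with $\FV(l)$ read as empty, now show
by induction on $t$ that $t\theta$ is computable whenever all values of
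$\theta$ are. With the identity for $\theta$, every term is computable,
and hence strongly normalizing.\qed
\end{proof}

\section{The recursive computability ordering}

For a set $S$ of rules, let $\CC_S(l)$ be defined by Figure
\ref{fig-cc}, with the closure by context of $S$ in place of both $>^l$
and $\to$. Let $\CR(S)$ be the set of rules $(l,r)$ such that
$r\in\CC_S(l)$. The function $\CR$ is monotone on the lattice of all
sets of rules.

\begin{definition}[HORCO \cite{blanqui07}]
The relation $\whorco$ is the least fixpoint of $\CR$, and $\horco$ is
its closure by context.
\end{definition}

This is the stronger of the two versions defined in \cite{blanqui07},
and it contains the other. In this section, $\CC$ stands for $\CC_S$
with $S={\whorco}$. Together, $\CC$ and $\horco$ form an inductive
definition with finite derivations.

\begin{theorem}
\label{thm-wf}
The relation ${\to_\beta}\cup{\horco}$ is well-founded, and $\horco$ is
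stable by context and substitution. Hence $\horco^+$ is a reduction
ordering.
\end{theorem}

\begin{proof}
Take $R={\whorco}$. Then ${\horco}\subseteq{\to}$, so the constant
family $\horco$ is compatible, and Theorem \ref{thm-cc} applies.

Stability by context holds by definition. For substitution, we prove two
claims by simultaneous induction on derivations:
\begin{enumerate}
\item[(i)] if $u\in\CC(l)$ and $\theta$ sends the variables outside
  $\FV(l)$ to variables outside $\FV(l\theta)$, then
  $u\theta\in\CC(l\theta)$;
\item[(ii)] if $t\horco u$, then $t\theta\horco u\theta$ for every
  $\theta$.
\end{enumerate}
In (i), the case (var) is the assumption on $\theta$. For (lam) and
(call), we send the bound variable and the padding variables to distinct
fresh ones. The comparisons in (red) and (call) are preserved by (ii),
and the other rules commute with substitution. In (ii), we rename the
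variables bound by the context and apply (i) to the rule $(l,r)$ used.
This is possible because only the values of $\theta$ on $\FV(l)$ matter
for $l$ and $r$.\qed
\end{proof}

Figure \ref{fig-horpo} recalls the monomorphic HORPO considered in
\cite{blanqui07}. Each of its rules is restricted to terms of the same
type. An immediate induction shows that $t\horpo u$ implies
$\FV(u)\subseteq\FV(t)$.

\begin{figure}[ht]
\centering
\caption{HORPO \cite{jr99}\label{fig-horpo}}
\medskip
\fbox{\begin{minipage}{11.4cm}
Let $l=f\vec t$ with $|\vec t|=\alpha_f$, and let $|\vec u|=\alpha_g$ in
(2)--(4). Write $P(\vec u)$ if, for each $j$, either $l\horpo u_j$ or
$t_i\horpoeq u_j$ for some $i$.\\[2mm]
\begin{tabular}{l@{~~}l@{~~if~~}l}
(1) & $l\horpo u$ & $t_i\horpoeq u$ for some $i$\\
(2) & $l\horpo g\vec u$ & $f>_\cF g$ and $P(\vec u)$\\
(3) & $l\horpo g\vec u$ & $f\simeq_\cF g$, the status is mul, and
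  $\vec t~(\horpo)\mul~\vec u$\\
(4) & $l\horpo g\vec u$ & $f\simeq_\cF g$, the status is lex,
  $\vec t~(\horpo)\lex~\vec u$, and $P(\vec u)$\\
(5) & $l\horpo u_1\ldots u_n$ & $P(\vec u)$\\
(6) & $t_1t_2\horpo u_1u_2$ & $(t_1,t_2)~(\horpo)\mul~(u_1,u_2)$\\
(7) & $\lambda xt\horpo\lambda xu$ & $t\horpo u$
\end{tabular}
\end{minipage}}
\end{figure}

\begin{theorem}
\label{thm-horpo}
${\horpo}\subseteq{\horco^+}$.
\end{theorem}

\begin{proof}
In this proof, we admit in $\CR$ only left-hand sides $l=f\vec t$ with
$|\vec t|=\alpha_f$, which can only make $\horco$ smaller. For such an
$l$, we have three facts.
\begin{enumerate}
\item[(a)] {\em If $t_i\horco^*v$, then $v\in\CC(l)$.} Use (arg) and
  (red).
\item[(b)] {\em If $l\horco^+v$, then $v\in\CC(l)$.} If the first step
  is at the root, its result is in $\CC(l)$ by definition. Otherwise it
  is inside some $t_i$, and we use (a) and (call). The remaining steps
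  are instances of (red).
\item[(c)] {\em If $f\simeq_\cF g$, $|\vec u|=\alpha_g$,
  $\vec u\in\CC(l)$ and $\vec t~(\horco^+)\stat~\vec u$, then
  $g\vec u\in\CC(l)$.} For each chain $t_i\horco u_j'\horco^*u_j$ used in
  the comparison, replace $u_j$ by $u_j'$. By (a) and (call),
  $g\vec u'\in\CC(l)$, and (red) leads to $g\vec u$.
\end{enumerate}
We now use induction on $\horpo$. By (a), (b) and the induction
hypothesis, a premise $P(\vec u)$ gives $\vec u\in\CC(l)$. In cases
(1)--(5), the right-hand side is therefore in $\CC(l)$: by (a) for (1),
by (prec) and (app) for (2), by (a) and (c) for (3), by (c) for (4), and
by (app) for (5). Since it forms a rule with $l$, the pair is in
$\whorco$.

In case (6), let $t_1:U\A T$ and $u_1:V\A T$. Each $u_j$ has the type of
some $t_i$. If we had $(V\A T)=U$, the type $V$ of $u_2$ would be smaller
than both $U$ and $U\A T$. So $V=U$, and the premise says that
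$t_1\horpoeq u_1$ and $t_2\horpoeq u_2$, at least one of them strictly.
This case and (7) thus follow from stability by context.\qed
\end{proof}

Finally, consider first-order terms over one base type, each symbol
having its maximal arity. RPO is the least relation such that
$l=f\vec t\rpo u$ if
\begin{enumerate}
\item[(r1)] $t_i\ge_{\mathrm{rpo}}u$ for some $i$; or
\item[(r2)] $u=g\vec u$, $f>_\cF g$, and $l\rpo u_j$ for all $j$; or
\item[(r3)] $u=g\vec u$, $f\simeq_\cF g$, $\vec t~(\rpo)\stat~\vec u$,
  and $l\rpo u_j$ for all $j$.
\end{enumerate}
We use the classical facts that RPO is transitive, is stable by context,
contains the proper subterm relation, and introduces no variables
\cite{dershowitz82,dj90}. The first-order version of HORCO has the rules
(arg), (decomp), (red) and (call), together with the combination of
(prec) and (app) that derives $g\vec u\in\CC(l)$ from $f>_\cF g$ and
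$\vec u\in\CC(l)$.

\begin{theorem}
\label{thm-rpo}
In the first-order version, ${\whorco}={\horco}={\rpo}$.
\end{theorem}

\begin{proof}
Read $u\in\CC(l)$ as $l\rpo u$, and $\horco$ as $\rpo$. Then (arg),
(decomp), (red) and closure by context hold by the facts just recalled,
and the other two rules are (r2) and (r3). Hence
${\horco}\subseteq{\rpo}$. Conversely, if $l\rpo u$, then $(l,u)$ is a
rule, and $u\in\CC(l)$ follows by induction: (r1) is (arg) followed, if
necessary, by (red), and (r2) and (r3) are rules of the closure. Hence
${\rpo}\subseteq{\whorco}\subseteq{\horco}$.\qed
\end{proof}

\section{Higher-order data types}
\label{sec-data}

Recursion on a constructor such as $\Sigma:(D\A P)\A P$ requires
accessible arguments of functional type. Following
\cite{mendler91,bjo02,blanqui07}, we allow them under a positivity
condition. An occurrence in a type is {\em positive} if it lies in the
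domain of an even number of arrows, and {\em negative} otherwise. We
give each base type an ordinal {\em level}. For $g:\vec T\A B$, we now
let $i\in\Acc(g)$ if the base types in $T_i$ have level at most that of
$B$, and those of the same level as $B$ occur only positively.

In \cite{blanqui07}, only the occurrences of $B$ itself are constrained.
This would make the arguments of both $c:(C\A N)\A B$ and $d:B\A C$
accessible, and allow the rules $f(cx)y\to xy$ and $g(dz)\to z$. But
with $\omega=\lambda y\,f(gy)y$, the term $\omega(d(c\omega))$ then
reduces to itself. Ordering the base types is the usual remedy
\cite{bjo02,fk19}.

Definition \ref{def-comp} is no longer a recursion on types, so we must
check that it has a solution.

\begin{lemma}
There is a set $\mathcal{C}$ of terms such that, when feeding ranges
over $\mathcal{C}$, the terms starting no infinite $\test$-sequence are
exactly those of $\mathcal{C}$.
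\end{lemma}

\begin{proof}
We define $\mathcal{C}$ on the types of maximal level $\kappa$, by
induction on $\kappa$. Call a type {\em low} if its maximal level is
less than $\kappa$. Call a type of maximal level $\kappa$ {\em positive}
({\em negative}) if all its base types of level $\kappa$ occur only
positively (negatively).

A sequence starting at a positive type stays in positive or low types,
and is fed only arguments of negative or low types. The same holds with
the signs exchanged, since no base type is negative. Thus a choice of
$\mathcal{C}$ on negative types determines $\mathcal{C}$ on positive
types, and conversely. Both maps reverse inclusion, as more arguments
allow more sequences. Their composite is monotone, so it has a fixpoint
\cite{tarski55}, which defines $\mathcal{C}$ on the types of both signs.
The remaining types of maximal level $\kappa$ are arrow types, and are
handled by recursion on types as in Section \ref{sec-comp}.\qed
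\end{proof}

We call the elements of $\mathcal{C}$ computable. The proofs of Lemmas
\ref{lem-head} and \ref{lem-cc} and of Theorem \ref{thm-cc} remain valid
word for word. It remains to consider the {\em accessibility ordering}
of \cite{blanqui07}, which is the least family such that:
\begin{itemize}
\item[--] $g\vec a>^la_i\vec y$ if $i\in\Acc(g)$, both sides have the
  same base type, and $\vec y$ are variables outside $\FV(l)$;
\item[--] $\lambda xa>^lb$ if $a>^lbx$ and $x\notin\FV(b)\cup\FV(l)$;
\item[--] $a>^lc$ if $a>^lb$ and either $b\to_\beta c$ or $b>^lc$.
\end{itemize}

\begin{lemma}
The union of the accessibility ordering with $\to$ is compatible.
\end{lemma}

\begin{proof}
Let $t\succ u$ if $t$ and $u$ have the same type and
$t\vec w\test^+u\vec w$ for all computable $\vec w$ that bring them to a
base type. This relation is transitive and contains $\to$. Taking
variables for $\vec w$ shows that it is well-founded on computable terms.

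We prove by induction on $a>^lb$ that $a\theta\succ b\theta$ for all
$\theta$ computable outside $l$. The first clause is a projection
followed by feedings. For the second, let $w$ and $\vec w$ be computable,
and let $\theta'$ be $\theta$ changed to send $x$ to $w$. Then
$(\lambda xa)\theta\,w\vec w\to a\theta'\vec w\test^+
(bx)\theta'\vec w=b\theta\,w\vec w$. The third clause follows from
transitivity.\qed
\end{proof}

By Theorem \ref{thm-cc}, this ordering may therefore be used in (call),
both in the termination criterion and in the definition of HORCO.

\section{Conclusion}

Once computability is defined as the termination of one relation, the
well-foundedness of HORCO rests on Lemmas \ref{lem-head} and
\ref{lem-cc} alone, and the same relation compares the arguments of
recursive calls on higher-order data types.

We have not treated the variants for matching modulo $\beta\eta$ or
modulo equations in \cite[Sections 5 and 6]{blanqui07}. The theorem on
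HORCO does not depend on them, and they need additional hypotheses. With
the subterm ordering, the first accepts the rule $f(\lambda xFx)\to fF$,
which rewrites $fF$ to itself. With $a>_\cF b$, the second accepts the
rule $a\to b$ modulo the equation $a=b$, which rewrites $b$ to itself.
Both kinds of matching are developed in detail in \cite{blanqui16}. We do
not know whether that development can be shortened in the same way.

\end{document}
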